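\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{proposition}[conjecture]{Proposition}
\newtheorem{lemma}[conjecture]{Lemma}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Few sums, many sums of polynomial values in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if the characteristic of $\F_q$ is large in terms of $d$, then for every $\epsilon>0$ there is a $k$ such that $|kA|\,|kf(A)| \gg |A|^{d+1-\epsilon}$ for all finite $A \subseteq \F_q(t)$ and all polynomials $f$ of degree $d$. The exponent $d+1$ is optimal. More generally, we find the optimal exponent in the diameter-free mean value estimate, with many variables, for every incomplete Vinogradov system that contains the linear equation.
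\end{abstract}

\section{Introduction}
Let $A$ be a finite subset of a field $K$, and let $f \in K[x]$. We write
\[ kA := \{a_1+\ldots+a_k : a_i \in A\}, \qquad f(A) := \{f(a) : a \in A\}. \]
By a \emph{system} we mean a tuple $\phi = (\phi_1,\ldots,\phi_r)$ of $r \ge 2$ polynomials in $K[x]$ whose degrees satisfy $1 = d_1 < d_2 < \ldots < d_r$. Its \emph{degree} is $d := d_r$ and its \emph{weight} is $D := d_1+\ldots+d_r$. Let $J_k(A)$ be the number of solutions to
\[ \phi_j(x_1)+\ldots+\phi_j(x_k) = \phi_j(y_1)+\ldots+\phi_j(y_k) \qquad (j = 1,\ldots,r) \]
with all $x_i, y_i \in A$. Throughout, $q$ is a power of the prime $p$. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $\phi$ be a system over $\F_q(t)$ of degree $d$ and weight $D$, and suppose that $p \ge d^{3D}$. There are $c, C > 0$, depending only on $p$ and $D$, such that for every finite $A \subseteq \F_q(t)$ and every $k \in \mathbb{N}$,
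\[ J_k(A) \le C q^{D-1} |A|^{2k - D + 2Dk^{-c}}. \]
\end{theorem}

The bound involves neither the heights of the elements of $A$ nor the coefficients of $\phi$. For sumsets we obtain a stronger, unbalanced inequality.

\begin{theorem}\label{sumsetthm}
Let $d \ge 2$ and $p \ge d^{3(d+1)}$, and put $\eta := 3(d+1)\log d/\log p \le 1$. For every $\epsilon>0$ there is a $k = k(p,d,\epsilon)$ such that, for all $f \in \F_q(t)[x]$ of degree $d$ and all finite $A \subseteq \F_q(t)$,
\[ |kf(A)| \left( \frac{|kA|}{|A|} \right)^{\eta} \gg_{p,d} q^{-d}|A|^{d-\epsilon}. \]
In particular, $|kA|\,|kf(A)| \gg_{p,d} q^{-d}|A|^{d+1-\epsilon}$.
\end{theorem}

Neither $D$ nor $d+1$ can be increased. Indeed, take $\phi_j = x^{d_j}$ and let $A$ consist of the polynomials in $\F_q[t]$ of degree less than $n$. Then $|k\phi_j(A)| \le |A|^{d_j}$ for every $k$, and Cauchy--Schwarz gives $J_k(A) \ge |A|^{2k-D}$.

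\subsection{Background}
The complete system $(x,x^2,\ldots,x^d)$ is the subject of Vinogradov's mean value theorem. Its sharp form is due to Wooley and to Bourgain, Demeter and Guth.

\begin{theorem}\label{vmvt}\cite{bdg},\cite{wooley}
For $\phi = (x,\ldots,x^d)$ and $A \subseteq \{1,\ldots,N\}$,
\[ J_k(A) \ll_{k,d,\epsilon} N^{\epsilon}\left(|A|^k + |A|^{2k-D}\right). \]
\end{theorem}

Wooley's method applies in function fields as well \cite{wooley}. Theorem \ref{vmvt} has two limitations. It says nothing when $A$ is very sparse, and its extension to other systems of $r$ polynomials saves only the exponent $r(r+1)/2$, however large the degrees are. One expects that both limitations can be removed. We state this for $K$ of characteristic zero, or $K = \F_q(t)$ with $p$ large in terms of $d$.

\begin{conjecture}\label{mvconj}(Diameter-Free Mean Value Problem)
For every system $\phi$, every $k \ge D$ and every $\epsilon > 0$, all finite $A \subseteq K$ satisfy
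\[ J_k(A) \ll_{K,k,d,\epsilon} |A|^{2k-D+\epsilon}. \]
\end{conjecture}

\begin{conjecture}\label{spconj}($k$-fold Sum-Product Problem for Polynomials)
For every $f$ of degree $d \ge 2$ and every $\epsilon>0$, there is a $k$ such that all finite $A \subseteq K$ satisfy
\[ |kA|\,|kf(A)| \gg_{K,d,\epsilon} |A|^{d+1-\epsilon}. \]
\end{conjecture}

The first conjecture implies the second. For $(x,x^2)$ it is a question of Bourgain and Demeter \cite{bd}, and for complete systems over $\mathbb{Z}$ it is Conjecture 1.1 of \cite{mm}. For $(x,x^3)$ and $A \subseteq \{1,\ldots,N\}$, with $N^\epsilon$ in place of $|A|^\epsilon$, it is Bourgain's discrete restriction conjecture for the KdV equation \cite{bourgain}; see also \cite{hw}. Cushman, Demeter and Wu \cite{cdw} recently proved $J_3(A) \ll_\epsilon |A|^{3+\epsilon}$ for points on a strictly convex real curve, which settles the quadratic case over $\mathbb{R}$. Wooley \cite{wooley2} has obtained the sharp estimate for a certain incomplete system when $A$ is a full interval, together with a function field analogue.

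Over $\mathbb{R}$, Hanson, Roche-Newton and Rudnev \cite{hrr} showed that if $|A+A-A| \le L|A|$, then an iterated sum and difference set of $f(A)$ has about $|A|^d$ elements, up to logarithms and a power of $L$ whose exponent grows exponentially with $d$. In Theorem \ref{sumsetthm} the exponent of $|kA|/|A|$ is at most $1$, and it tends to $0$ as $p$ grows.

Less is known in positive characteristic. Bukh and Tsimerman \cite{bt} proved that $|A+A|+|f(A)+f(A)| \gg_d |A|^{1+c_d}$ for small subsets of $\F_p$, with $c_d$ exponentially small in $d$. Roche-Newton and Shparlinski \cite{rs} adapted that argument to get a small power saving for the number of points of one subspace of a finite field that $f$ maps into another. Mansfield and Mudgal \cite{mm} treated $(x,x^2)$ over $\F_p$. Lewko has since proved a Szemer\'edi--Trotter theorem in arbitrary fields \cite{lewko1}, with an additional term that dominates when $p$ is fixed, and has studied the complete system over arbitrary subsets of finite fields \cite{lewko2}. We know of no earlier bound for $(x,f(x))$ over arbitrary sets in positive characteristic whose exponent grows with $d$.

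Theorem \ref{sumsetthm} proves Conjecture \ref{spconj} for $\F_q(t)$. Theorem \ref{mainthm} reaches the exponent of Conjecture \ref{mvconj} there, but only for $k$ large in terms of $p$, $D$ and $\epsilon$. We do not reach $k=D$, and we prove nothing in small characteristic or in characteristic zero.

Both theorems come from a count of the points of a polynomial curve in an additive group. For boxes, bounds of this shape go back to Bombieri and Pila \cite{bp}; see \cite{sedunova} for $\F_q[t]$. Here the group is arbitrary.

\begin{theorem}\label{groupthm}
Let $\phi$ be a system over $K=\F_q(t)$ of degree $d$ and weight $D$. Suppose that $p \ge d^{3D}$, and put $\eta := 3D\log d/\log p \le 1$. Let $\Lambda$ be a finite additive subgroup of $K^r$, and let $V$ be its projection to the first coordinate. If $A \subseteq K$ and $\phi(A)$ lies in a coset of $\Lambda$, then
\[ \frac{|\Lambda|}{|V|} \ge \left(\frac{|A|}{q}\right)^{D-1} \left(\frac{|A|}{|V|}\right)^{\eta}. \]
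In particular, $|\Lambda| \ge q^{1-D}|A|^D$.
\end{theorem}

\subsection{Layout and Notation}
Section 2 collects the tools that we borrow from additive combinatorics and algebraic geometry. Section 3 contains the key lemma, which uses zeros of high order to show that the powers of a family of rational functions span a large space. We deduce Theorem \ref{groupthm} in Section 4, and Theorems \ref{mainthm} and \ref{sumsetthm} in Section 5.

The set $A$ is always nonempty. We write $F \ll_k G$, $G \gg_k F$ or $F = O_k(G)$ if $|F| \le C(k)G$. The additive energy $E(S)$ is the number of solutions to $s_1+s_2=s_3+s_4$ in $S$. Norms of functions are taken with respect to counting measure. We fix an algebraic closure $\Omega$ of $\F_p$, and for an $\F_p$-vector space $U$ we put $U_\Omega := U \otimes_{\F_p} \Omega$. The order of vanishing of $u \in \Omega(t)$ at $\tau \in \Omega$ is $\ord_\tau u$, with $\ord_\tau 0 = \infty$. A \emph{cone} is a nonempty Zariski closed subset of a finite-dimensional $\Omega$-vector space that is stable under scalar multiplication. Every irreducible component of a cone contains $0$, so intersecting a cone with a linear hyperplane lowers its dimension by at most one.

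\section{Lemmas and Known Results}
We need two structural results. The second is Marton's conjecture, proved by Gowers, Green, Manners and Tao. Theorems of this kind have been used for many-fold sum-product problems before, for instance in \cite{pz}.

\begin{theorem}[Balog--Szemer\'edi--Gowers]\label{bsg}\cite[Section 2.5]{taovu}
Let $S$ be a finite subset of an abelian group with $E(S) \ge |S|^3/L$, where $L \ge 1$. Then some $S' \subseteq S$ satisfies $|S'| \ge (2L)^{-O(1)}|S|$ and $|S'+S'| \le (2L)^{O(1)}|S'|$.
\end{theorem}

\begin{theorem}[Polynomial Freiman--Ruzsa]\label{pfr}\cite[Theorem 1.1]{ggmt}
Let $S$ be a finite nonempty subset of an $\F_p$-vector space with $|S+S| \le L|S|$. Then $S$ is covered by $(2L)^{O_p(1)}$ cosets of a subgroup $H$ with $|H| \le |S|$.
\end{theorem}

We will apply them to measures, by way of a standard truncation as in Bourgain and Gamburd \cite{bg}.

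\begin{lemma}\label{flatten}
Let $\nu$ be a finitely supported probability measure on an $\F_p$-vector space, and put $M := \|\nu\|_2^{-2}$. Suppose that $\|\nu*\nu\|_2^2 \ge 1/(LM)$, where $L \ge 1$. Then there is a coset $z+H$ of a subgroup $H$ such that
\[ |H| \le 64LM \quad\text{and}\quad \nu(z+H) \ge (2L)^{-O_p(1)}. \]
\end{lemma}
\begin{proof}
Let $u := 8\sqrt{L}$ and
\[ S := \{z : 1/(u^2M) \le \nu(z) \le u/M\}. \]
Write $\nu = \nu_0+\nu_++\nu_-$, where $\nu_0$ is the restriction of $\nu$ to $S$, and $\nu_+$, $\nu_-$ are its restrictions to the points of larger and of smaller mass. Then $\|\nu_+\|_1 \le 1/u$ and $\|\nu_-\|_2 \le 1/(u\sqrt{M})$. By Young's inequality,
\[ \|\nu*\nu-\nu_0*\nu_0\|_2 = \|(\nu_++\nu_-)*(\nu+\nu_0)\|_2 \le \frac{4}{u\sqrt{M}} = \frac{1}{2\sqrt{LM}}. \]
It follows that
\[ \frac{1}{4LM} \le \|\nu_0*\nu_0\|_2^2 \le \left(\frac{u}{M}\right)^4E(S), \]
so $E(S) \ge M^3/(2^{14}L^3)$. Since $|S| \le 64LM$ and $E(S) \le |S|^3$, we get
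\[ E(S) \ge \frac{|S|^3}{2^{32}L^6} \quad\text{and}\quad |S| \ge \frac{M}{32L}. \]
Theorems \ref{bsg} and \ref{pfr} now give a subgroup $H$ with $|H| \le |S|$, one of whose cosets contains at least $(2L)^{-O_p(1)}|S|$ points of $S$. Each of these points has mass at least $1/(64LM)$.
\end{proof}

The next lemma is a familiar consequence of B\'ezout's inequality $\deg(Z \cap Z') \le \deg Z \cdot \deg Z'$, where the degree of a closed subset of affine space is the sum of the degrees of its components \cite[Theorem 1]{heintz}. Its loss is exponential in the codimension but independent of $p$. Absorbing exponential losses by taking the constant field large is a known device in function field arithmetic; see for example \cite{sawin}.

\begin{lemma}\label{bezout}
Let $X \subseteq \Omega^g$ be the common zero set of a family of polynomials of degree at most $d$. If $X$ is nonempty of dimension $\mu$, then
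\[ |X \cap \F_p^g| \le d^{g-\mu}p^\mu. \]
\end{lemma}
\begin{proof}
Suppose that $Z$ has pure dimension $s \ge 1$, and that $\mathcal{P}$ is a finite-dimensional space of polynomials whose common zero set contains no component of $Z$. As $\Omega$ is infinite, some $P \in \mathcal{P}$ vanishes on no component of $Z$. Then $Z \cap \{P=0\}$ is empty or has pure dimension $s-1$.

Start with $Z = \Omega^g$. Make $g-\mu$ such cuts with $\mathcal{P}$ spanned by the equations of $X$. Then make $\mu$ more with $\mathcal{P}$ spanned by $\xi_i^p-\xi_i$, $i=1,\ldots,g$. The result is a finite set containing $X \cap \F_p^g$, and its degree is at most $d^{g-\mu}p^\mu$.
\end{proof}

In characteristic zero, a space of functions that contains one with a zero of order $j$ at a general point contains functions with zeros of all smaller orders there. In characteristic $p$ there is a substitute, due to Schmidt \cite{schmidt}; see also St\"ohr and Voloch \cite{sv}. We give the short proof of the form that we use.

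\begin{lemma}\label{orders}
Let $U \subseteq \Omega(t)$ be a finite-dimensional subspace. For all but finitely many $\tau \in \Omega$, no element of $U$ has a pole at $\tau$, and the following holds. If $0 \ne u \in U$ and $j := \ord_\tau u$ has a base $p$ digit equal to $b$, then $\{v \in U : \ord_\tau v \ge j\}$ has codimension at least $b$ in $U$.
\end{lemma}
\begin{proof}
Multiplying by a common denominator and excluding its roots, we may assume that $U \subseteq \Omega[t]$. Call $j$ an \emph{order} at $\tau$ if $j = \ord_\tau u$ for some nonzero $u \in U$. The codimension in question is the number of orders less than $j$.

Let $\mathbf{u}$ be a vector whose entries form a basis of $U$, and let $\partial_j$ be the $j$th Hasse derivative, so that $u(t+s) = \sum_j (\partial_ju)(t)s^j$. Then $j$ is an order at $\tau$ exactly when $(\partial_j\mathbf{u})(\tau)$ is not in the span of the $(\partial_l\mathbf{u})(\tau)$ with $l<j$. Only finitely many $\partial_j\mathbf{u}$ are nonzero. Hence, outside a finite set of $\tau$, every matrix $(\partial_l\mathbf{u})_{l \le j}$ has the same rank at $\tau$ as over $\Omega(t)$. Fix such a $\tau$.

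If $i$ is not an order, there is a relation
\[ c_i\,\partial_i\mathbf{u} = \sum_{l<i} c_l\,\partial_l\mathbf{u} \]
with coefficients in $\Omega[t]$ and $c_i \ne 0$. Let $j>i$ and apply $\partial_{j-i}$. By the Leibniz rule, $c_i\binom{j}{i}\partial_j\mathbf{u}$ lies in the $\Omega(t)$-span of the $\partial_l\mathbf{u}$ with $l<j$. So if $j$ is an order and $p \nmid \binom{j}{i}$, then $i$ is an order too. Finally, if the digit of $p^s$ in $j$ is $b$, then Lucas's theorem shows that this applies to each of
\[ i = j-p^s,\ j-2p^s,\ \ldots,\ j-bp^s. \qedhere \]
\end{proof}

\section{Finding Many Independent Powers in a Cone}
A cone of dimension $\mu$ in $\Omega(t)$ contains a nonzero function $y$ with $\mu-1$ prescribed zeros. The power $y^n$ vanishes to order at least $n$ at each of them, and each such zero ought to cost $n$ dimensions in a space containing all the $n$th powers. This can fail in characteristic $p$. The next lemma shows that every failure costs at least $p/n$ dimensions in the space containing the cone itself. We work in a product of copies of $\Omega(t)$, with coordinatewise multiplication, in order to allow $q \ne p$.

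\begin{lemma}\label{powers}
Let $2 \le n < p$. Let $V, W \subseteq \Omega(t)^a$ be finite-dimensional subspaces, and let $Y \subseteq V$ be a cone such that $y^n \in W$ for all $y \in Y$. Then for every integer $0 \le \mu \le \dim Y$,
\[ \dim W \ge n(\mu-a) - \frac{n^2}{p-n}(\dim V-\mu). \]
\end{lemma}
\begin{proof}
Put $\lambda := n^2/(p-n)$, and let $b(Y) \le a$ be the number of coordinates that are not identically zero on $Y$. We prove by induction on $\mu$ that
\begin{equation}\label{induct}
\dim W \ge n(\mu-b(Y)) - \lambda(\dim V-\mu).
\end{equation}
If $\mu \le b(Y)$, the right side is at most $0$, since $\dim V \ge \mu$. So assume that $\mu > b(Y)$. Then $Y \ne \{0\}$, and we fix a coordinate $i$ that is not identically zero on $Y$. Choose $\tau \in \Omega$ for which the conclusion of Lemma \ref{orders} holds for the projections of both $V$ and $W$ to the $i$th coordinate. The set
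\[ Y' := \{y \in Y : y_i(\tau)=0\} \]
is a cone with $\dim Y' \ge \mu-1$ and $b(Y') \le b(Y)$.

Suppose first that $y_i=0$ for every $y \in Y'$. Then $b(Y') \le b(Y)-1$, and $Y'$ lies in the proper subspace $\{v \in V : v_i = 0\}$ of $V$. The inductive hypothesis for this subspace, $W$, $Y'$ and $\mu-1$ gives \eqref{induct}.

Otherwise, let $e \ge 1$ be the least value of $\ord_\tau y_i$ for $y \in Y'$, and put
\[ V' := \{v \in V : \ord_\tau v_i \ge e\}, \qquad W' := \{w \in W : \ord_\tau w_i \ge ne\}. \]
Then $Y' \subseteq V'$, and $y^n \in W'$ for all $y \in Y'$. Write $\alpha := \dim V-\dim V'$ and $\beta := \dim W-\dim W'$. The inductive hypothesis for $V'$, $W'$, $Y'$ and $\mu-1$ gives
\[ \dim W \ge n(\mu-b(Y)) - \lambda(\dim V-\mu) + \big[\beta+\lambda(\alpha-1)-n\big]. \]
It remains to show that the bracket is nonnegative. Take $y \in Y'$ with $\ord_\tau y_i = e$. Then $y \in V$, $y^n \in W$ and $\ord_\tau y_i^n = ne$. By Lemma \ref{orders}, $\alpha$ is at least the largest base $p$ digit of $e$, and $\beta$ is at least the largest base $p$ digit of $ne$. In particular, $\alpha \ge 1$.

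\textbf{Case 1:} Every digit of $e$ is less than $p/n$. Multiplying $e$ by $n$ then produces no carries, so $ne$ has a digit that is at least $n$. Hence $\beta \ge n$.

\textbf{Case 2:} Some digit of $e$ is at least $p/n$. Then
\[ \lambda(\alpha-1) \ge \lambda\left(\frac{p}{n}-1\right) = n. \]
In both cases the bracket is nonnegative, and \eqref{induct} follows.
\end{proof}

\section{Intersections of Polynomial Curves with Subgroups}
Let $K = \F_q(t)$ with $q = p^a$. Since $\F_q \otimes_{\F_p} \Omega \cong \Omega^a$ and $\Omega$ is algebraic over $\F_p$, we have an isomorphism of $\Omega$-algebras
\[ K_\Omega \cong \Omega(t)^a. \]
Let $\Lambda \subseteq K^r$ be a finite additive subgroup, that is, a finite-dimensional $\F_p$-subspace. Let $V$ be its projection to the first coordinate, and for $j = 2,\ldots,r$ put
\[ W_j := \{z_j : z \in \Lambda,\ z_1=\ldots=z_{j-1}=0\}. \]
These constructions commute with extension of scalars, and
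\begin{equation}\label{filtration}
\dim\Lambda = \dim V + \sum_{j=2}^r \dim W_j.
\end{equation}
For a system $\phi$, let $c_j$ be the leading coefficient of $\phi_j$. The following lemma discards all the other coefficients by passing to the cone at infinity.

\begin{lemma}\label{infinity}
Let
\begin{align*}
X &:= \{x \in V_\Omega : \phi(x) \in \Lambda_\Omega\}, \\
Y &:= \{y \in V_\Omega : c_jy^{d_j} \in (W_j)_\Omega \text{ for } j=2,\ldots,r\}.
\end{align*}
Then $X$ is defined in $V_\Omega$ by polynomials of degree at most $d$, and $Y$ is a cone with $\dim Y \ge \dim X$.
\end{lemma}
\begin{proof}
In coordinates on $V_\Omega$, the map $\phi_j$ is a polynomial map of degree at most $d_j$ into a finite-dimensional subspace of $K_\Omega$. Its homogeneous part of degree $d_j$ is $x \mapsto c_jx^{d_j}$. This proves the assertion about $X$ and shows that $Y$ is a cone. We may assume that $X$ is nonempty.

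Let $j \ge 2$, and let $\ell$ be an $\Omega$-linear form on $K_\Omega$ that vanishes on $(W_j)_\Omega$. The form $z \mapsto \ell(z_j)$ on $\Lambda_\Omega$ vanishes whenever $z_1=\ldots=z_{j-1}=0$. Hence there are linear forms $\ell_1,\ldots,\ell_{j-1}$ on $K_\Omega$ such that $\ell(z_j) = \sum_{i<j}\ell_i(z_i)$ on $\Lambda_\Omega$. The polynomial
\[ P_{j,\ell}(x) := \ell(\phi_j(x)) - \sum_{i<j}\ell_i(\phi_i(x)) \]
therefore vanishes on $X$. It has degree at most $d_j$, and since $d_i<d_j$ for $i<j$, its homogeneous part of degree $d_j$ is $\ell(c_jx^{d_j})$.

Let $Z \subseteq \Omega \times V_\Omega$ be the common zero set of all the homogeneous polynomials $s^{d_j}P_{j,\ell}(x/s)$. It is a cone containing $\{1\}\times X$, so $\dim Z \ge \dim X+1$. Its intersection with the hyperplane $s=0$ is $\{0\}\times Y$. Thus $\dim Y \ge \dim X$.
\end{proof}

Lemmas \ref{bezout} and \ref{powers} both lose an amount proportional to the codimension of $X$ in $V_\Omega$. That codimension is also gained, through the term $\dim V$ in \eqref{filtration}. This is why the final exponent is exact for each fixed large $p$.

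\begin{proof}[Proof of Theorem \ref{groupthm}]
Pick $x_0 \in A$. Replace $\phi(x)$ by $\phi(x_0+x/c_1)-\phi(x_0)$ and $A$ by $c_1(A-x_0)$. We may then assume that $\phi_1(x)=x$ and $\phi(A) \subseteq \Lambda$. In particular, $A \subseteq V$. Let $X$ and $Y$ be as in Lemma \ref{infinity}, and put
\[ g := \dim V, \qquad \mu := \dim X, \qquad m := \log_p|A|, \qquad \theta := \frac{\log d}{\log p}. \]
Since $D \ge 3$, we have $p \ge d^9$. Hence $\theta \le 1/9$, and
\begin{equation}\label{smallloss}
\frac{d}{p-d} \le \frac{2d}{p} \le \theta,
\end{equation}
where the last inequality holds because $p/\log p \ge d^9/(9\log d) \ge 2d/\log d$.

An $\F_p$-basis of $V$ identifies $V_\Omega$ with $\Omega^g$ and $A$ with a subset of $X \cap \F_p^g$. By Lemma \ref{bezout},
\begin{equation}\label{mmu}
m \le \mu+\theta(g-\mu), \qquad\text{and so}\qquad g-\mu \le \frac{g-m}{1-\theta} \le \frac{9}{8}(g-m).
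\end{equation}
For each $j \ge 2$, apply Lemma \ref{powers} to the cone $Y \subseteq V_\Omega$, with $n = d_j$ and $W = (c_j^{-1}W_j)_\Omega$. Together with \eqref{smallloss} and \eqref{mmu}, it gives
\begin{align*}
\dim W_j &\ge d_j(\mu-a) - d_j\theta(g-\mu) \\
&\ge d_j(m-a) - 2d_j\theta(g-\mu) \\
&\ge d_j(m-a) - 3d_j\theta(g-m).
\end{align*}
Summing over $j$ and using \eqref{filtration} and $\eta = 3D\theta$, we obtain
\[ \dim\Lambda-g \ge (D-1)(m-a) - \eta(g-m). \]
This is the first inequality of the theorem. The second follows from it because $g \ge m$ and $\eta \le 1$.
\end{proof}

\section{Proof of Main Theorem}
Fix $\phi$ and $A$ as in Theorem \ref{mainthm}, and put
\[ M_k := \frac{|A|^{2k}}{J_k(A)}, \qquad T := q^{1-D}|A|^D. \]
If $\sigma$ is the uniform probability measure on $\phi(A)$, then $M_k = \|\sigma^{*k}\|_2^{-2}$. So $M_1 = |A|$, and $M_k$ is nondecreasing by Young's inequality. We show that doubling the number of variables closes a fixed proportion of the gap between $\log M_k$ and $\log T$, up to an additive constant.

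\begin{proposition}\label{mainprop}
There is a $C_0 = C_0(p,D) \ge 2$ such that for all $k \in \mathbb{N}$,
\[ \left(\frac{2M_{2k}}{M_k}\right)^{C_0} \ge \frac{T}{M_k}. \]
\end{proposition}
\begin{proof}
Apply Lemma \ref{flatten} to $\nu := \sigma^{*k}$ with $L := M_{2k}/M_k$. We get a subgroup $H \subseteq K^r$ and a point $z$ such that
\[ |H| \le 64LM_k \quad\text{and}\quad \nu(z+H) \ge (2L)^{-C_1}, \]
where $C_1 = C_1(p)$. The number $\nu(z+H)$ is an average of the $\sigma$-measures of cosets of $H$. Hence there is an $A' \subseteq A$ with $|A'| \ge (2L)^{-C_1}|A|$ such that $\phi(A')$ lies in one coset of $H$. By Theorem \ref{groupthm},
\[ 64LM_k \ge q^{1-D}|A'|^D \ge (2L)^{-C_1D}\,T. \]
Since $64L \le (2L)^6$, we may take $C_0 := C_1D+6$.
\end{proof}

\subsection{The Iteration}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Delta_i := \log(T/M_{2^i})$, so that $\Delta_0 \le D\log|A|$. Define $0<c\le 1$ by $2^{-c} = 1-1/C_0$. Proposition \ref{mainprop} says that $\Delta_i \le C_0(\log 2+\Delta_i-\Delta_{i+1})$, or equivalently
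\[ \Delta_{i+1}-C_0\log 2 \le 2^{-c}(\Delta_i-C_0\log 2). \]
By induction,
\[ \Delta_i \le C_0\log 2+2^{-ci}D\log|A|. \]
Given $k$, choose $i$ with $2^i \le k<2^{i+1}$. Then $2^{-ci} \le 2k^{-c}$, and so
\[ M_k \ge M_{2^i} \ge 2^{-C_0}q^{1-D}|A|^{D-2Dk^{-c}}. \]
This is the theorem with $C := 2^{C_0}$.
\end{proof}

For the unbalanced sumset bound we keep track of the two coordinates separately.

\begin{proof}[Proof of Theorem \ref{sumsetthm}]
Let $\phi := (x,f(x))$, a system of weight $d+1$. Let $k := 2^I$, where $I$ will be chosen at the end. If $|kf(A)| \ge |A|^d$ or $|kA| \ge |A|^{1+d/\eta}$, there is nothing to prove. Otherwise the sumsets $S_i := 2^i\phi(A) \subseteq K^2$ satisfy $|S_I| \le |A|^B$, where $B := 1+d+d/\eta$. Since $S_{i+1} = S_i+S_i$, there is an $i<I$ with
\[ |S_i+S_i| \le |A|^{B/I}|S_i|. \]
By Theorem \ref{pfr}, $S_i$ is covered by $N \le (2|A|^{B/I})^{O_p(1)}$ cosets of a subgroup $H$ with $|H| \le |S_i|$. Let $V$ and $W$ be the two coordinate projections of $H$.

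Some coset of $H$ contains at least $|H|/N$ points of $S_i$. On this coset, the fibres of the two projections have sizes $|H|/|V|$ and $|H|/|W|$. Therefore
\[ |V| \le N|2^iA| \le N|kA| \quad\text{and}\quad |W| \le N|2^if(A)| \le N|kf(A)|. \]
Also, $S_i$ contains a translate of $\phi(A)$. So there is an $A' \subseteq A$ with $|A'| \ge |A|/N$ such that $\phi(A')$ lies in a coset of $H$, and hence in a coset of $V \times W$. Theorem \ref{groupthm} with $\Lambda = V \times W$ gives
\[ N|kf(A)| \ge |W| \ge \left(\frac{|A|}{qN}\right)^d\left(\frac{|A|}{N^2|kA|}\right)^\eta. \]
As $\eta \le 1$, we conclude that
\[ |kf(A)|\left(\frac{|kA|}{|A|}\right)^\eta \ge q^{-d}N^{-d-3}|A|^d. \]
For $I$ large in terms of $p$, $d$ and $\epsilon$, we have $N^{d+3} \ll_{p,d} |A|^\epsilon$. This proves the first assertion, and the second follows since $|kA| \ge |A|$ and $\eta \le 1$.
\end{proof}

\end{document}
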